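\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\E}{\hat{E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{$G$-martingale decomposition in $L^1_G$ and its optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $G$-martingale is the sum of an It\^o integral and a
continuous decreasing $G$-martingale $-K$. The terminal value is only assumed
to lie in $L^1_G(\Omega_T)$, and $G$ may be degenerate. For nonlinear $G$ we
prove a converse: every continuous supermartingale of class (D) under a
constant volatility law extends to a $G$-martingale, with almost the same norm.
As an application we find the exact integrability of the terms of the
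decomposition. In particular, Doob's $L^p$ inequality fails for every $p>1$.
Finally, we construct a convex Lipschitz function of the path for which $K$ is
not absolutely continuous.
\end{abstract}

{\bf MSC-classification}: 60G44, 60G48, 60G65, 60H05

\section{Introduction}

Peng's $G$-expectation ([P07], [P10]) is the upper expectation over the
martingale laws whose volatility stays in a given set. A martingale for this
expectation can be decreasing without being constant, so a representation
theorem needs a term besides the It\^o integral. Peng's conjecture, as
formulated in [S11], is that for every $\xi\in L^1_G(\Omega_T)$
\begin{equation}\label{dec}
X_t:=\E_t(\xi)=\E(\xi)+\int_0^tZ_sdB_s-K_t,\qquad t\in[0,T],
\end{equation}
where $K$ is increasing and $K_0=0$. For cylindrical $\xi$, [P07] proved this
together with the second order formula
\begin{equation}\label{eta}
K_t=\int_0^t2G(\eta_s)ds-\int_0^t{\rm tr}(\eta_sd\qv B_s).
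\end{equation}

[STZ11] obtained (\ref{dec}) on a subspace of $L^2_G$, allowing degenerate $G$.
For non-degenerate $G$, [S11] obtained it for $\xi\in L^p_G$, $p>1$, with
$Z\in H^q_G$ and $K_T\in L^q_G$ for $1\le q<p$. This is still the form quoted
in [S26]. The restriction $p>1$ and the loss of exponent both come from the
estimate used in place of Doob's inequality. For merely integrable data, [NS12]
and [RTY22] give decompositions under each representing measure. They do not
place $Z$ and $K$ in the spaces of $G$-stochastic calculus.

Concerning (\ref{eta}), [PSZ14] found $\eta$ for $\xi$ in a completion under a
stronger metric. Recently [S26, Theorem 7.1] showed that $\eta$ cannot always
be taken in $M^1_G$. In that example $K$ has Lipschitz paths, and (\ref{eta})
still holds with a bounded adapted $\eta$.

Our aim is to prove the conjecture and to determine how much can be said about
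its terms. There are four results. In the last three, $G$ is any generator that
is not linear.

1. The decomposition (\ref{dec}) holds for all $\xi\in L^1_G(\Omega_T)$ and all
$G$. The integral is a symmetric $G$-martingale, $K_T\in L^1_G(\Omega_T)$, and
$-K$ is a $G$-martingale. All terms satisfy weak type estimates without loss of
exponent (Theorem 3.3).

2. Seen under one law of constant volatility, the $G$-martingales are exactly
the continuous supermartingales of class (D) (Theorem 4.3).

3. Let $\Phi$ be a doubling Young function, $\phi(x)=\Phi(x)/x$, and let $f$ be
increasing. Then $f(\sup_t|X_t|)$ has finite $G$-expectation for all $\xi$ in
the Orlicz space $L^\Phi_G$ if and only if $\int^\infty df/\Phi<\infty$. The
same criterion holds for the martingale part. For $K_Tf(K_T)$ it is
$\int^\infty df/\phi<\infty$ (Theorem 5.2). So the loss of exponent in [S11]
is unavoidable for each $p>1$, although for $K$ there is none at $p=1$.

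4. There is a convex Lipschitz $\xi$ for which $K$ has a singular part. Hence
(\ref{eta}) fails under a single law, even if $\eta$ is only required to be
integrable along paths (Theorem 6.3).

Section 2 fixes the notation. Sections 3 to 6 prove these four results in turn.

\section{Preliminary}

\subsection{$G$-expectation}

Let $B$ be the canonical process on $\Omega_T=C_0([0,T];R^d)$. Fix a nonempty
compact convex set $\Gamma$ of nonnegative definite symmetric matrices and put
$G(A)=\frac12\max_{\gamma\in\Gamma}{\rm tr}(\gamma A)$. We call $G$
\emph{nonlinear} if $\Gamma$ has more than one point. We write
$L_{ip}(\Omega_t)$ for the bounded Lipschitz cylinder functions of the path up
to time $t$, and $L^p_G(\Omega_t)$ for their completion under
$\|\xi\|_{p,G}=\E(|\xi|^p)^{1/p}$. For the definition and elementary properties
of $\E$ and $\E_t$, see [P10]. A process $X$ with $X_t\in L^1_G(\Omega_t)$ is a
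$G$-martingale if $\E_s(X_t)=X_s$ for $s\le t$. It is symmetric if $-X$ is one
too.

Let $\cP$ be the set of laws under which $B$ is a martingale and $\qv B$ has a
time density with values in $\Gamma$. For $a\in\Gamma$, let $P^a\in\cP$ be the
law of $a^{1/2}W$, where $W$ is a Brownian motion, and let $E_a$ be its
expectation.

\st{Theorem 2.1} ([DHP11], [DNS12]) The set $\cP$ is weakly compact, and
$\E(\xi)=\sup_{P\in\cP}E_P(\xi)$ for $\xi\in L^1_G(\Omega_T)$. For such $\xi$,
the map $P\mapsto E_P(\xi)$ is weakly continuous on $\cP$.

\medskip
We define $\E$ on nonnegative measurable functions by the same formula, and put
$c=\sup_{P\in\cP}P$. ``Quasi-surely'' (q.s.) means almost surely under each
$P\in\cP$. Under each $P$ we use the usual augmentation of the canonical
filtration. Stopping times take values in $[0,T]$, and $\inf\emptyset=T$. We
write $Y^*=\sup_{t\le T}|Y_t|$.

\subsection{Stochastic calculus}

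A \emph{step process} has the form $\sum_j\zeta_j1_{[t_j,t_{j+1})}$, with the
entries of $\zeta_j$ in $L_{ip}(\Omega_{t_j})$. The space $M^p_G(0,T)$ is the
completion of the step processes under $(\E\int_0^T|\eta_s|^pds)^{1/p}$. For
$R^d$-valued $Z$ put
$$[Z]=\Big(\int_0^T{\rm tr}(Z_sZ_s^\top d\qv B_s)\Big)^{1/2}.$$
For $q>0$, let $H^q_G(0,T)$ be the completion of the step processes under
$\E([Z]^q)^{1/(q\vee1)}$. For non-degenerate $G$ and $q\ge1$, this is the space
of [S11]. Its elements are progressive processes, identified when $[Z-Z']=0$
q.s. Indeed, if $\hat a$ is the pathwise density of $\qv B$, one takes the
limit of $\hat a^{1/2}Z^n$ along a fast subsequence and applies the
pseudo-inverse of $\hat a^{1/2}$. By the B-D-G inequality, $\int ZdB$ extends
to $H^q_G(0,T)$ and agrees with the It\^o integral under every $P\in\cP$.

\st{Theorem 2.2} ([P07], [P10]) i) If $Z\in M^2_G(0,T)$, then $\int ZdB$ is a
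symmetric $G$-martingale. If also $\eta\in M^1_G(0,T)$ takes symmetric matrix
values and $K$ is given by (\ref{eta}), then $\int ZdB-K$ is a $G$-martingale.

ii) If $e\in R^d$ and $\varphi$ is convex and Lipschitz, then
$\E[\varphi(e\cdot B_t)]$ is the mean of $\varphi$ under the normal law
$N(0,2G(ee^\top)t)$.

\subsection{Orlicz norms}

Throughout, $\Phi:[0,\infty)\to[0,\infty)$ is convex, with
$$\Phi(0)=0,\qquad\Phi(1)=1,\qquad\Phi(2x)\le D\Phi(x)$$
for some $D\ge2$. Then $\phi(x)=\Phi(x)/x$ is increasing and
$\phi(2x)\le D\phi(x)$. (Monotonicity is always meant in the wide sense.) For a
random variable $\xi$ and a process $Y$, put
$$\|\xi\|_{\Phi,P}=\inf\{\lambda>0:E_P\Phi(|\xi|/\lambda)\le1\},\qquad
\tn Y_{\Phi,P}=\sup_\tau\|Y_\tau\|_{\Phi,P},$$
where $\tau$ runs over stopping times. The index $G$ in place of $P$ denotes
the supremum over $\cP$, and the index $1$ stands for $\Phi(x)=x$.

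Let $L^\Phi_G(\Omega_T)$ be the completion of $L_{ip}(\Omega_T)$ under
$\|\cdot\|_{\Phi,G}$. We have $L^p_G\subset L^\Phi_G\subset L^1_G$ for large
$p$. By the doubling condition, $\E\Phi(|\xi|)$ is finite and continuous on
$L^\Phi_G$, and $\|\xi_n\|_{\Phi,P}\to0$ if and only if
$E_P\Phi(|\xi_n|)\to0$.

Continuous versions of $G$-martingales were obtained in [S11]. We need the
following form of that result.

\st{Lemma 2.3} For $\xi\in L^\Phi_G(\Omega_T)$, the process $X_t=\E_t(\xi)$ has
a q.s.\ continuous version. Under each $P\in\cP$ it is a supermartingale, and
$\Phi(|X|)$ is of class (D). If $X'$ corresponds to $\xi'\in L^\Phi_G$, then for
all $P$ and $\tau$
\begin{equation}\label{con}
E_P\Phi(|X_\tau-X'_\tau|)\le\E\Phi(|\xi-\xi'|).
\end{equation}
In particular, $\tn{X-X'}_{\Phi,G}\le\|\xi-\xi'\|_{\Phi,G}$.

{\bf Proof.} First let $\xi,\xi'\in L_{ip}(\Omega_T)$. Then $X$ is bounded and
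continuous. For $s\le t$ and $0\le\zeta\in L_{ip}(\Omega_s)$,
$$E_P[\zeta(X_t-X_s)]\le\E[\zeta(X_t-X_s)]=0,$$
so $X$ is a $P$-supermartingale. Since $\Phi$ is a supremum of increasing
affine functions, $\Phi(|X_t-X'_t|)\le\E_t\Phi(|\xi-\xi'|)$. The right side is
a $P$-supermartingale, which gives (\ref{con}). In particular,
$$\lambda\,c((X-X')^*\ge\lambda)\le\|\xi-\xi'\|_{1,G}.$$

For general $\xi$, choose $\xi^n\in L_{ip}$ with
$\|\xi^n-\xi\|_{\Phi,G}\le4^{-n}$. By the Borel--Cantelli lemma, $X^n$
converges uniformly q.s.\ to a version of $X$. Fatou's lemma extends
(\ref{con}). Thus $X$ is a $\tn\cdot_{\Phi,G}$-limit of bounded
supermartingales, and the remaining claims follow. $\Box$

\section{$G$-martingale decomposition in $L^1_G$}

We work with the norms $\tn\cdot$ in place of moments of $X^*$. The norm
$\tn\cdot_1$ is the classical class (D) norm ([DM82]), also used in [RTY22].

The first lemma concerns a single probability. Its proof combines the
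Garsia--Neveu argument (see [DM82]), Burkholder's good-$\lambda$ method [B73],
and a stopped form of the It\^o estimate in [S11] and [STZ11].

\st{Lemma 3.1} Let $Y=Y_0+M-K$ be the Doob--Meyer decomposition of a continuous
$P$-supermartingale of class (D).

i) For $\lambda,\mu>0$,
$$E_P(K_T-\lambda)^+\le2\mu P(K_T>\lambda)+2\sup_\tau E_P(|Y_\tau|-\mu)^+.$$

ii) Let $v=\sup_\tau E_P\Phi(|Y_\tau|)$. There is $C$, depending only on $D$,
such that for $\lambda>0$
$$P(Y^*>\lambda)\le\frac v{\Phi(\lambda)},\qquad
E_P[K_T1_{\{K_T>\lambda\}}]\le\frac{Cv}{\phi(\lambda)},$$
$$P(M^*\vee\qv M_T^{1/2}>\lambda)\le\frac{Cv}{\Phi(\lambda)}.$$

iii) If $Y'=Y'_0+M'-K'$ is another such process, then
$$\lambda P(\qv{M-M'}_T^{1/2}>\lambda)\le
5\tn{Y-Y'}_{1,P}^{1/2}\big(\tn Y_{1,P}+\tn{Y'}_{1,P}\big)^{1/2}.$$

{\bf Proof.} i) Let $\tau=\inf\{t:K_t>\lambda\}$, so that
$\{\tau<T\}=\{K_T>\lambda\}$. Then
$$k(\lambda):=E_P(K_T-\lambda)^+=E_P(K_T-K_\tau)
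=E_P[(Y_\tau-Y_T)1_{\{K_T>\lambda\}}].$$
Now apply $|y|\le\mu+(|y|-\mu)^+$ to $Y_\tau$ and $Y_T$.

ii) The first bound follows by stopping when $|Y|$ exceeds $\lambda$. Next take
$\mu=\lambda/(8D)$ in i). We have $(x-\mu)^+\le\Phi(x)/\phi(\mu)$ and
$\lambda P(K_T>\lambda)\le2k(\lambda/2)$. Therefore
$$\phi(\lambda)k(\lambda)\le\tfrac12\phi(\lambda/2)k(\lambda/2)+Cv.$$
The function $\phi k$ is bounded on bounded intervals, so $\phi k\le2Cv$. The
second bound follows, since $E_P[K_T1_{\{K_T>\lambda\}}]\le2k(\lambda/2)$. The
bound for $M^*$ then follows from $M^*\le2Y^*+K_T$.

Let $\sigma=\inf\{t:\qv M_t>\lambda^2/4\}$ and
$\tau=\inf\{t:|M_t|>\ve\lambda\}$. Then
$$E_P[\qv M_\tau-\qv M_{\sigma\wedge\tau}]
=E_P[M_\tau^2-M_{\sigma\wedge\tau}^2]\le\ve^2\lambda^2P(\sigma<T).$$
Consequently,
$$P(\qv M_T^{1/2}>\lambda)\le\tfrac43\ve^2P(\qv M_T^{1/2}>\lambda/2)
+P(M^*>\ve\lambda).$$
Take $\ve^2=3/(8D)$, multiply by $\Phi(\lambda)$, and absorb the first term on
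the right as before.

iii) Put $\Delta=Y-Y'$ and $R=\tn Y_{1,P}+\tn{Y'}_{1,P}$, so that
$E_P(K_T+K'_T)\le2R$. Let $\tau=\inf\{t:|\Delta_t|\ge\ve\}$. On $\{\tau>0\}$ we
have $|\Delta|\le\ve$ up to time $\tau$. By It\^o's formula,
$$E_P\qv{M-M'}_\tau
=E_P\Big[\Delta_\tau^2-\Delta_0^2+2\int_0^\tau\Delta\,d(K-K')\Big]\le5\ve R.$$
Hence $P(\qv{M-M'}_T>\lambda^2)\le\tn\Delta_{1,P}/\ve+5\ve R/\lambda^2$.
Minimize over $\ve$. $\Box$

\medskip
For degenerate $G$, the $G$-heat equation need not have smooth solutions. We
use mollified solutions instead, which are supersolutions, as in [K00].

\st{Lemma 3.2} Let $\xi\in L_{ip}(\Omega_T)$, $X_t=\E_t(\xi)$ and $\ve>0$.
There is a process $Y=X_0+\int ZdB-K$ with $(Y-X)^*\le\ve$ such that
$Z\in M^p_G(0,T)$ for all $p\ge1$, $K_t\in L^1_G(\Omega_t)$, and $K$ is q.s.\
continuous and increasing with $K_0=0$.

{\bf Proof.} Let $\xi$ depend on the times $0=t_0<\dots<t_n=T$, and put
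${\bf B}_i=(B_{t_1},\dots,B_{t_i})$. On $[t_i,t_{i+1}]$ we have
$X_t=u_i(t,B_t,{\bf B}_i)$, where
$$u_i(t,x,y)=\E\big[\varphi_i\big(y,x+\sqrt{(t_{i+1}-t)/T}\,B_T\big)\big],
\qquad-\infty<t\le t_{i+1},$$
and $\varphi_i$ is bounded and Lipschitz. The function $u_i$ is bounded,
Lipschitz in $(x,y)$, and $\frac12$-H\"older in $t$. For $s\ge0$ and
$z\in R^d$, the semigroup property gives
$$u_i(t-s,B_t-z,{\bf B}_i)=\E_t[u_i(t_{i+1}-s,B_{t_{i+1}}-z,{\bf B}_i)],
\qquad t\in[t_i,t_{i+1}].$$
This is a supermartingale under each $P\in\cP$.

Average over $(s,z)$ against a smooth probability density supported in
$(0,r)\times\{|z|<r\}$. We get supermartingales $\tilde u_i(t,B_t,{\bf B}_i)$,
where $\tilde u_i$ is smooth in $(t,x)$ with bounded Lipschitz derivatives.
Moreover, $\tilde u_i\to u_i$ uniformly as $r\to0$.

Let $Y$ start at $X_0$ and have the increments of
$\tilde u_i(t,B_t,{\bf B}_i)$ on $[t_i,t_{i+1}]$. For small $r$ we have
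$(Y-X)^*\le\ve$. It\^o's formula gives the required form, with
$Z_t=D_x\tilde u_i(t,B_t,{\bf B}_i)$ and $K$ of finite variation. Since $Y$ is
a supermartingale under every $P\in\cP$, $K$ is q.s.\ increasing. $\Box$

\st{Theorem 3.3} Let $\xi\in L^1_G(\Omega_T)$. Then $X_t=\E_t(\xi)$ has a
unique decomposition
$$X_t=\E(\xi)+M_t-K_t,\qquad M_t=\int_0^tZ_sdB_s,\qquad q.s.,$$
with $Z\in H^q_G(0,T)$ for all $q<1$, and $K$ continuous and increasing with
$K_0=0$. It has the following properties.

i) $M$ is a symmetric $G$-martingale and $-K$ is a $G$-martingale. In
particular, $K_T\in L^1_G(\Omega_T)$.

ii) If $\xi^n\to\xi$ in $L^1_G(\Omega_T)$, then $\E[(K^n-K)^*]\to0$ and
$Z^n\to Z$ in $H^q_G(0,T)$ for $q<1$.

iii) Let $\xi\in L^\Phi_G(\Omega_T)$. For $\lambda>0$, with $C$ depending only
on $D$,
\begin{equation}\label{weak}
c(X^*\vee M^*\vee[Z]>\lambda)\le\frac{C\E\Phi(|\xi|)}{\Phi(\lambda)},\qquad
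\E[K_T1_{\{K_T>\lambda\}}]\le\frac{C\E\Phi(|\xi|)}{\phi(\lambda)}.
\end{equation}
Moreover, $Z\in H^q_G(0,T)$ and $K_T\in L^q_G(\Omega_T)$ for each $q\ge1$ with
\begin{equation}\label{q}
\int_1^\infty\frac{\lambda^{q-1}}{\Phi(\lambda)}d\lambda<\infty.
\end{equation}

{\bf Proof.} Let $\xi\in L^\Phi_G$, where $\Phi(x)=x$ is allowed. By Lemmas 2.3
and 3.2, there are bounded processes $Y^n=Y^n_0+M^n-K^n$, with
$M^n=\int Z^ndB$ as in Lemma 3.2, such that $\tn{Y^n-X}_{\Phi,G}\to0$.

1. By Lemma 3.1 iii), $c([Z^n-Z^m]>\lambda)\to0$ as $n,m\to\infty$, for each
$\lambda>0$. By Lemma 3.1 ii), this capacity is at most
$1\wedge(C'/\Phi(\lambda))$, with $C'$ independent of $n$ and $m$. So for every
$q>0$ satisfying (\ref{q}), and in particular for every $q<1$,
$$\E([Z^n-Z^m]^q)\le\int_0^\infty q\lambda^{q-1}c([Z^n-Z^m]>\lambda)d\lambda
\to0.$$
Let $Z$ be the limit, $M=\int ZdB$ and $K=X_0+M-X$. Both $(M^n-M)^*$ and
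$(Y^n-X)^*$ tend to zero in capacity, hence so does $(K^n-K)^*$. Thus $K$ is
q.s.\ continuous and increasing.

2. By Lemma 3.1 i) and the bound $\E(K^n_T)\le2\tn{Y^n}_{1,G}$,
$$\E(K^n_T-\lambda)^+\le\frac{4\mu}\lambda\tn{Y^n}_{1,G}
+2\sup_{P,\tau}E_P(|Y^n_\tau|-\mu)^+.$$
The last supremum is a $1$-Lipschitz function of $Y^n$ for $\tn\cdot_{1,G}$,
and it tends to zero as $\mu\to\infty$ for each $n$. Since $(Y^n)$ is Cauchy,
it does so uniformly in $n$. Taking $\mu=\sqrt\lambda$, we obtain
$\sup_n\E(K^n_T-\lambda)^+\to0$ as $\lambda\to\infty$. On the other hand,
$$\E[(K^n-K^m)^*]\le\E[(K^n-K^m)^*\wedge\lambda]+2\sup_j\E(K^j_T-\lambda)^+.$$
Let $n,m\to\infty$ and then $\lambda\to\infty$. It follows that
$\E[(K^n-K)^*]\to0$.

3. Hence $K_t\in L^1_G(\Omega_t)$, and $M^n_t\to M_t$ in $L^1_G(\Omega_t)$. So
$M$ is a symmetric $G$-martingale, and
$$\E_s(-K_t)=\E_s(X_t-X_0-M_t)=X_s-X_0-M_s=-K_s.$$
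Uniqueness follows from the uniqueness of the semimartingale decomposition
under each $P$. For ii), repeat steps 1 and 2 with $Y^n_t=\E_t(\xi^n)$. The
bounds (\ref{weak}) follow from Lemma 3.1 ii) and (\ref{con}). They give
$c(K_T>\lambda)\le C'/\Phi(\lambda)$, so under (\ref{q}) we have
$K_T\wedge n\to K_T$ in $L^q_G$. $\Box$

\st{Corollary 3.4} If $\xi\in L^1_G(\Omega_T)$ and $\E(\xi)+\E(-\xi)=0$, then
$\xi=\E(\xi)+\int_0^TZ_sdB_s$, with $Z$ as in Theorem 3.3.

{\bf Proof.} Since $M$ is symmetric, $\E(K_T)=\E(\xi)+\E(-\xi)=0$. $\Box$

\section{Extension of supermartingales to $G$-martingales}

\emph{From now on $G$ is nonlinear.} Fix $a\in\Gamma$ and choose
$\gamma\in\Gamma\setminus\{a\}$. The matrix $A=\gamma-a$ satisfies
$2G(A)\ge{\rm tr}(A\gamma)>{\rm tr}(Aa)$. Multiply $A$ by a positive constant
so that $2G(A)-{\rm tr}(Aa)=1$, and set
$$\theta_t=2G(A)t-{\rm tr}(A\qv B_t).$$
Then $\theta_t=t$ under $P^a$. We call
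$$U=u+\int ZdB-\int\eta\,d\theta$$
\emph{elementary} if $u\in R$ and $Z,\eta$ are step processes, with $\eta$
scalar. We call it \emph{admissible} if also $\eta\ge0$. By Theorem 2.2 i),
this formula defines a $G$-martingale whenever $Z,\eta\in M^2_G$ and
$\eta\ge0$.

\st{Lemma 4.1} Let $Y$ be a continuous $P^a$-supermartingale with $\Phi(|Y|)$
of class (D). Then $Y$ is a $\tn\cdot_{\Phi,P^a}$-limit of admissible
processes.

{\bf Proof.} Write $Y=Y_0+M-K$, and let $\tau_n=\inf\{t:\qv M_t+K_t\ge n\}$.
For each $\tau$,
$$\Phi(|Y_\tau-Y_{\tau\wedge\tau_n}|)\le
D\big(\Phi(|Y_\tau|)+\Phi(|Y_{\tau\wedge\tau_n}|)\big)1_{\{\tau_n<T\}}.$$
The expectation of the right side tends to zero uniformly in $\tau$. So we may
assume that $\qv M_T$ and $K_T$ are bounded. It then suffices to approximate
$M$ and $K$ uniformly in time, in $L^p(P^a)$ for large $p$.

For $M$, use the Brownian representation theorem, the density of step
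processes, and the B-D-G inequality. For $K$, take its linear interpolation on
a uniform grid $(t_j)$ and delay it by one step. This converges to $K$
uniformly and boundedly as the mesh tends to zero. Its slope on
$[t_j,t_{j+1})$ is bounded, nonnegative and known at time $t_j$. Approximate
this slope in $L^p(P^a)$ by nonnegative elements of $L_{ip}(\Omega_{t_j})$.
$\Box$

\medskip
These approximations are not controlled under the other laws in $\cP$. We
therefore switch them off when $\qv B_t$ moves away from $ta$. For $\ve>0$ and
elementary $U$, put
$$\delta_t=\sup_{s\le t}|\qv B_s-sa|,\qquad\chi^\ve_t=(1-\delta_t/\ve)^+,
\qquad(J^\ve U)_t=U_0+\int_0^t\chi^\ve_sdU_s.$$
A cutoff of this shape also appears in the proof of [S26, Theorem 7.1].

The process $\chi^\ve$ is bounded and uniformly Lipschitz in time, and
$\chi^\ve_t\in L^p_G(\Omega_t)$. So $\chi^\ve\in M^p_G$ and
$(J^\ve U)_T\in L^p_G$ for all $p\ge1$. Note that $\chi^\ve$ increases with
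$\ve$, and that $J^\ve U=U$ under $P^a$.

\st{Lemma 4.2} For every elementary $U$,
$$\limsup_{\ve\downarrow0}\|(J^\ve U)_T\|_{\Phi,G}\le\tn U_{\Phi,P^a}.$$

{\bf Proof.} By homogeneity, it suffices to assume $\tn U_{\Phi,P^a}<1$ and to
show that $\E\Phi(|(J^\ve U)_T|)\le1$ for small $\ve$. Put $F=\Phi(|U|)$ and
$v=\sup_\tau E_a(F_\tau)<1$.

1. We use the dual form of optimal stopping (cf.\ [R02]). Since
$F^*\in L^2(P^a)$, the martingale part $N'$ of the Snell envelope of $F$ is
square integrable. It satisfies $N'_0=0$ and $F\le v+N'$, $P^a$-a.s.
Approximating $N'$, we find the integral $N=\int HdB$ of a step process such
that
$$V_t:=\sup_{s\le t}(F_s-N_s-v)^+\qquad\mbox{satisfies}\qquad E_a(V_T)<1-v.$$
Both $V_T$ and $\delta_T$ are locally Lipschitz functions of the path of
$(B,\qv B)$, with Lipschitz constants of polynomial growth. Replacing this path
by its linear interpolations shows that they belong to $L^1_G(\Omega_T)$.

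2. Let $\rho(x)=\inf\{t:\delta_t>x\}$. Then
$\chi^\ve_t=\int_0^11_{\{t\le\rho(r\ve)\}}dr$, and by the stochastic Fubini
theorem $(J^\ve U)_T=\int_0^1U_{\rho(r\ve)}dr$. Under every $P\in\cP$, $N$ is a
martingale. So Jensen's inequality gives
\begin{equation}\label{J}
E_P\Phi(|(J^\ve U)_T|)\le\int_0^1E_P(F_{\rho(r\ve)})dr\le v+E_P(V_{\rho(\ve)}).
\end{equation}

3. Given $P$, let $P'$ be the law of
$B_{t\wedge\rho(\ve)}+a^{1/2}(W_t-W_{t\wedge\rho(\ve)})$, where $W$ is an
independent Brownian motion. Then $P'$ belongs to
$$\cP_\ve=\{Q\in\cP:E_Q(\delta_T)\le\ve\},$$
and $E_P(V_{\rho(\ve)})\le E_{P'}(V_T)$. By Theorem 2.1, the sets $\cP_\ve$ are
compact. By L\'evy's characterization, they decrease to $\{P^a\}$ as
$\ve\downarrow0$. The continuity of $Q\mapsto E_Q(V_T)$ now gives
$$\sup_{Q\in\cP_\ve}E_Q(V_T)\to E_a(V_T)<1-v.$$
Together with (\ref{J}), this proves the lemma. $\Box$

\st{Theorem 4.3} Let $a\in\Gamma$, and let $Y$ be a continuous adapted process
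under $P^a$. The following are equivalent.

i) $Y$ is a $P^a$-supermartingale and $\Phi(|Y|)$ is of class (D).

ii) There is $\xi\in L^\Phi_G(\Omega_T)$ with $\E_t(\xi)=Y_t$ for all $t$,
$P^a$-a.s.

\noindent In this case, the infimum of $\|\xi\|_{\Phi,G}$ over all such $\xi$
equals $\tn Y_{\Phi,P^a}$.

{\bf Proof.} Lemma 2.3 shows that ii) implies i), and that
$\tn Y_{\Phi,P^a}\le\|\xi\|_{\Phi,G}$.

Assume i) and fix $\ve>0$. Let $U^0=0$. By Lemma 4.1, choose admissible $U^n$
with $\tn{U^n-Y}_{\Phi,P^a}\le\ve2^{-n}$ for $n\ge1$. By Lemma 4.2, choose
$\ve_1\ge\ve_2\ge\dots>0$ with
$$\|(J^{\ve_n}(U^n-U^{n-1}))_T\|_{\Phi,G}\le
\tn{U^n-U^{n-1}}_{\Phi,P^a}+\ve2^{-n}.$$
The right sides sum to at most $\tn Y_{\Phi,P^a}+3\ve$. Put
$X^m=\sum_{n=1}^mJ^{\ve_n}(U^n-U^{n-1})$. Then $X^m_T$ converges in $L^\Phi_G$
to some $\xi$ with $\|\xi\|_{\Phi,G}\le\tn Y_{\Phi,P^a}+3\ve$.

Summation by parts gives
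$$X^m=U^m_0+\sum_{n=1}^{m-1}\int(\chi^{\ve_n}-\chi^{\ve_{n+1}})dU^n
+\int\chi^{\ve_m}dU^m.$$
All the weights are nonnegative. So $X^m=U^m_0+\int ZdB-\int\eta\,d\theta$ for
some $Z,\eta\in M^2_G$ with $\eta\ge0$, and $X^m$ is a $G$-martingale. Hence
$X^m_t\to\E_t(\xi)$ in $L^1_G$. Under $P^a$ we have $X^m_t=U^m_t\to Y_t$, which
proves ii). $\Box$

\st{Corollary 4.4} Under $P^a$, every continuous, adapted, integrable
increasing process starting at $0$ is the process $K$ of some
$\xi\in L^1_G(\Omega_T)$.

{\bf Proof.} Apply Theorem 4.3 to its negative, and use the uniqueness of the
Doob--Meyer decomposition. $\Box$

\section{Applications to the integrability of the decomposition}

We first show that neither bound in (\ref{weak}) can be improved by a factor
tending to zero.

\st{Lemma 5.1} Let $a\in\Gamma\setminus\{0\}$, and let
$g:[0,\infty)\to(0,1]$ decrease to $0$. There are $\xi\in L^\Phi_G(\Omega_T)$
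and $c_0>0$ such that, for all $\lambda\ge1$ and each $V\in\{X^*,M^*,[Z]\}$,
$$P^a(V>\lambda)\ge\frac{c_0g(\lambda)}{\Phi(\lambda)},\qquad
E_a[K_T1_{\{K_T>\lambda\}}]\ge\frac{c_0g(\lambda)}{\phi(\lambda)}.$$

{\bf Proof.} 1. Put $\kappa=(4D)^{-1/2}<1/2$, $\ve_0=1$ and
$\ve_k=\max\{\ve_{k-1}/2,\,g(\kappa2^{k-1})\}$. Then $\ve_k$ decreases to $0$.
Let
$$p_k=\frac{\ve_k}{\Phi(2^k)},\qquad m_k=2^kp_k=\frac{\ve_k}{\phi(2^k)},\qquad
t_k=T(1-2^{-k}).$$
We have $p_0=1$ and $1/(2D)\le p_{k+1}/p_k\le1/2$.

We work under $P^a$. Let $A_0=\Omega_T$, and let $A_{k+1}$ be the intersection
of $A_k$ with an event of probability $p_{k+1}/p_k$ determined by
$B_{t_{k+1}}-B_{t_k}$. Define
$$L_t=P^a(A_{k+1}|{\cal F}_t)/p_{k+1}\quad(t_k\le t\le t_{k+1}),\qquad L_T=0.$$
Then $L_{t_k}=1_{A_k}/p_k$, and $L$ is a.s.\ absorbed at $0$ before time $T$.
So $L$ is a continuous nonnegative supermartingale on $[0,T]$. Let $m(t)$ be
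the decreasing piecewise linear function with $m(t_k)=m_k$ and $m(T)=0$. Then
$Y=mL$ is a continuous supermartingale, and $Y_{t_k}=2^k1_{A_k}$.

On $[t_k,t_{k+1}]$ we have $Y\le m_k/p_{k+1}\le D2^{k+1}$, and hence
$$\Phi(Y_t)\le m_k\phi(D2^{k+1})L_t\le C\ve_kL_t.$$
Thus $\Phi(Y_\tau)\le\Phi(D2^k)+C\ve_kL_\tau$ for all $k$ and $\tau$. Since
$E_a(L_\tau)\le1$, the process $\Phi(Y)$ is of class (D). Theorem 4.3 gives
$\xi\in L^\Phi_G$ with $X=Y$ under $P^a$.

2. We have $E_a[K_T1_{A_k}]\ge E_a[(Y_{t_k}-Y_T)1_{A_k}]=m_k$. So for
$\lambda\le2^{k-1}$,
$$E_a[K_T1_{\{K_T>\lambda\}}]\ge m_k-\lambda p_k\ge m_k/2.$$
On $A_{k+1}$, each of $X^*$, $M^*$ and $M_{t_{k+1}}-M_{t_k}$ is at least $2^k$.
Stop $M-M_{t_k}$ when its quadratic variation reaches $\kappa^24^k$, and apply
Chebyshev's inequality conditionally on $A_k$. This gives
$$P^a(A_{k+1}\cap\{[Z]\le\kappa2^k\})\le\kappa^2p_k\le p_{k+1}/2.$$
Therefore $P^a(V>\kappa2^k)\ge p_{k+1}/2\ge p_k/(4D)$ in all three cases.

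Given $\lambda\ge1$, take $k\ge1$ with $\kappa2^{k-1}<\lambda\le\kappa2^k$.
Then $\ve_k\ge g(\lambda)$, $\Phi(2^k)\le C\Phi(\lambda)$ and
$\phi(2^k)\le C\phi(\lambda)$. The lemma follows. $\Box$

\st{Theorem 5.2} Let $f:[0,\infty)\to[0,\infty)$ be continuous and increasing.

i) Let $V$ be any one of $X^*$, $M^*$, $[Z]$. Then $\E f(V)<\infty$ for all
$\xi\in L^\Phi_G(\Omega_T)$ if and only if $\int_1^\infty df/\Phi<\infty$.

ii) $\E[K_Tf(K_T)]<\infty$ for all $\xi\in L^\Phi_G(\Omega_T)$ if and only if
$\int_1^\infty df/\phi<\infty$.

{\bf Proof.} For each $P\in\cP$,
\begin{eqnarray*}
E_Pf(V\vee1)&=&f(1)+\int_1^\infty P(V>\lambda)df(\lambda),\\
E_P[K_Tf(K_T\vee1)]&=&f(1)E_P(K_T)
+\int_1^\infty E_P[K_T1_{\{K_T>\lambda\}}]df(\lambda).
\end{eqnarray*}
So sufficiency follows from (\ref{weak}). Conversely, let $\nu$ be the measure
$df/\Phi$, respectively $df/\phi$, on $[1,\infty)$, and suppose it is infinite.
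Then $g(\lambda)=(1+\nu[1,\lambda\vee1])^{-1}$ decreases to $0$, and
$\int g\,d\nu=\infty$. Apply Lemma 5.1. $\Box$

\st{Corollary 5.3} i) For each $p>1$ there is $\xi\in L^p_G(\Omega_T)$ with
$$\E[(X^*)^p]=\E([Z]^p)=\E(K_T^p)=\infty.$$

ii) Let $p\ge1$ and $r\ge0$, and let $\Phi$ be proportional to
$x^p\log^r(e+x)$. Then $Z\in H^p_G(0,T)$ for all $\xi\in L^\Phi_G$ if and only
if $r>1$. The same is true of the property $\E[(X^*)^p]<\infty$.

iii) $\E\Phi(K_T)<\infty$ for all $\xi\in L^\Phi_G$ if and only if $\Phi$ has
linear growth.

{\bf Proof.} For i), use Lemma 5.1 with $\Phi(x)=x^p$ and
$g(\lambda)=1/\log(e+\lambda)$. Part ii) follows from Theorems 3.3 iii) and
5.2 i). For iii), take $f=\phi$ in Theorem 5.2 ii). $\Box$

\st{Remark 5.4} Thus Doob's $L^p$ and $L\log L$ inequalities both fail for
every nonlinear $G$. In particular, the $L^p$ inequality stated in Theorem 7 of
the preprint [Pa12] does not hold.

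\section{A Lipschitz terminal value with singular $K$}

By Corollary 4.4, $K$ can be a Cantor function or a local time under $P^a$.
That argument gives no modulus of continuity for $\xi$. We now show that
(\ref{eta}) also fails for Lipschitz data.

Since $G$ is nonlinear, there are $e\in R^d$ and $a,b\in\Gamma$ with
$$\sigma^2:=e^\top ae<\bar\sigma^2:=e^\top be=2G(ee^\top).$$
If $d=1$, then $a$ can be any point of $\Gamma$ except the largest. By scaling,
we take $T=2$. Put $\beta=e\cdot B$. Let ${\cal C}$ be the set of convex
functions of the path of $\beta$ that are Lipschitz for the supremum norm. Let
$Q_t\in\cP$ be the law under which $d\qv B_s/ds$ equals $a$ for $s\le t$ and
$b$ for $s>t$.

\st{Lemma 6.1} For $\zeta\in{\cal C}$ we have
$E_a[\E_t(\zeta)]=E_{Q_t}(\zeta)$. This quantity decreases in $t$.

{\bf Proof.} Replace $\beta$ by its linear interpolation on a grid containing
$t$. This approximates $\zeta$ in $L^1_G$, so we may assume that $\zeta$ is a
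convex Lipschitz function of finitely many increments. By Theorem 2.2 ii), the
last increment is integrated against the normal law of variance rate
$\bar\sigma^2$. The result is convex and Lipschitz in the other increments.
Repeating this back to time $t$ gives the identity. Monotonicity follows from
Lemma 2.3. $\Box$

\medskip
Next we build elements $\Lambda_r$ of ${\cal C}$ that detect low volatility
just after time $r$. Let $\psi$ be a smooth probability density supported in
$(0,1)$. Put $h_k=2^{-k}$, $\ell_k=h_k^{7/4}$ and $\alpha=15/16$. For
$r\in[0,1]$, define
$$V_k(u)=|\beta_{u+\ell_k}-\beta_u|-\bar\sigma\sqrt{2\ell_k/\pi},$$
$$\Lambda_r=\sum_{k\ge1}h_k^{1/16}\int_r^{r+h_k}
\frac1{h_k}\psi\Big(\frac{u-r}{h_k}\Big)V_k(u)du.$$
Each $\Lambda_r$ belongs to ${\cal C}$, with a Lipschitz constant independent
of $r$. For each path, $\Lambda_r$ is continuous in $r$.

\st{Lemma 6.2} There are $c_1,C_1>0$ such that the following holds for all
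$t\in[0,1]$.

i) $E_{Q_t}(\Lambda_r)=0$ for $r\ge t$, and
$E_{Q_t}(\Lambda_r)\le-4c_1(t-r)^\alpha$ for $r<t$.

ii) The Lipschitz constant $L_t$ of $r\mapsto\Lambda_r-E_{Q_t}(\Lambda_r)$ on
$[0,1]$ satisfies $E_{Q_t}(L_t)\le C_1$.

{\bf Proof.} i) Under $Q_t$, the mean of $V_k(u)$ is nonpositive. It is zero if
$u\ge t$, and it equals $-(\bar\sigma-\sigma)\sqrt{2\ell_k/\pi}$ if
$u+\ell_k\le t$. For $r<t$, choose $k$ with $(t-r)/4<h_k\le(t-r)/2$. The $k$-th
term of $\Lambda_r$ then has mean
$-(\bar\sigma-\sigma)\sqrt{2/\pi}\,h_k^\alpha$. This proves i).

ii) Let $R_k(r)$ be the $k$-th integral in $\Lambda_r$ minus its $Q_t$-mean.
For $j=1,2$, the derivative $R_k^{(j)}(r)$ is the integral of
$V_k-E_{Q_t}V_k$ over $[r,r+h_k]$ against a kernel bounded by $Ch_k^{-1-j}$.

Cut this interval into at most $2h_k/\ell_k$ consecutive blocks of length
$\ell_k$, the last one possibly shorter. Each block contributes a centered
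variable of $L^4$ norm at most $Ch_k^{-1-j}\ell_k^{3/2}$. The contributions of
the even blocks are independent, and so are those of the odd blocks. Hence,
uniformly in $r$ and $t$,
$$\|R_k^{(j)}(r)\|_{L^4(Q_t)}\le
C(h_k/\ell_k)^{1/2}h_k^{-1-j}\ell_k^{3/2}=Ch_k^{5/4-j}.$$
Apply the inequality $\sup_{[0,1]}f^4\le\int_0^1(f^4+4|f|^3|f'|)$ to $f=R_k'$.
By H\"older's inequality,
$$E_{Q_t}\big[\sup_r|R_k'(r)|^4\big]\le C(h_k+h_k^{3/4}h_k^{-3/4})\le2C.$$
Since $L_t\le\sum_kh_k^{1/16}\sup_r|R'_k(r)|$, ii) follows. $\Box$

\st{Theorem 6.3} There are a convex function $\xi:\Omega_T\to R$, Lipschitz for
the supremum norm, and a compact set $S\subset[0,T]$ of Lebesgue measure zero,
such that the process $K$ of $\xi$ satisfies
$$E_a\Big[\int_0^T1_S(t)dK_t\Big]>0.$$
In particular, there is no process $\eta$ with $\int_0^T|\eta_s|ds<\infty$ for
which (\ref{eta}) holds $P^a$-a.s.

{\bf Proof.} 1. Put $N=4C_1$, and choose $r_0\in(0,1]$ with
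$2Nr_0^{1-\alpha}\le c_1$. Let $S$ be the symmetric Cantor set in $I=[0,r_0]$
with ratio $2^{-1/\alpha}<1/2$. It is Lebesgue null, and its Cantor function is
$\alpha$-H\"older. Let $w$ be a positive multiple of that function such that
$|w(t)-w(r)|\le c_1|t-r|^\alpha$. Define
$$H_r=\Lambda_r-Nr-w(r),\qquad\xi=\max_{r\in I}H_r\in{\cal C}.$$

2. Let $t\in I$. By Lemma 6.2 ii), $Q_t(L_t\le N)\ge3/4$. On the event
$\{L_t\le N\}$, Lemma 6.2 i) gives, for $r\in I$,
\begin{align}
H_r-H_t&\le-(w(r)-w(t)),&&r\ge t,\label{right}\\
H_r-H_t&\le2N(t-r)-3c_1(t-r)^\alpha\le-2c_1(t-r)^\alpha,&&r\le t.\label{left}
\end{align}
In particular, $\xi=H_t$ on this event.

3. Fix $s<t$ in $I$, and put $\Delta=w(t)-w(s)\le c_1(t-s)^\alpha$. Consider
$$\xi'=\sup_{r\in I}\big[H_r-\Delta1_{(2s-t,\,t)}(r)\big]\in{\cal C}.$$
We have $0\le\xi-\xi'\le\Delta$. On $\{L_t\le N\}$ we have $\xi'\ge H_t=\xi$.
So $E_{Q_t}(\xi-\xi')\le\Delta/4$.

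On $\{L_s\le N\}$, every term in the definition of $\xi'$ is at most
$H_s-\Delta=\xi-\Delta$. For $r\ge t$ this follows from (\ref{right}) at time
$s$. For $r\le2s-t$ it follows from (\ref{left}) at time $s$. For the remaining
$r$ it follows from $H_r\le H_s$. So $E_{Q_s}(\xi-\xi')\ge3\Delta/4$.

Applying Lemma 6.1 to $\xi$ and to $\xi'$, we obtain
$$E_a(K_t-K_s)=E_{Q_s}(\xi)-E_{Q_t}(\xi)
\ge E_{Q_s}(\xi')-E_{Q_t}(\xi')+\frac\Delta2\ge\frac{w(t)-w(s)}2.$$
Thus the measure $E_a(dK)$ dominates $\frac12dw$ on $I$. Since $dw$ is nonzero
and carried by $S$, the theorem follows. $\Box$

\begin{thebibliography}{DHP11}

\bibitem[B73]{B73} D. L. Burkholder, Distribution function inequalities for
martingales, Ann. Probab. 1 (1973), 19--42.

\bibitem[DM82]{DM82} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and
Potential B}, North-Holland, 1982.

\bibitem[DHP11]{DHP11} L. Denis, M. Hu and S. Peng, Function spaces and
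capacity related to a sublinear expectation: application to $G$-Brownian motion
paths, Potential Anal. 34 (2011), 139--161.

\bibitem[DNS12]{DNS12} Y. Dolinsky, M. Nutz and H. M. Soner, Weak approximation
of $G$-expectations, Stochastic Process. Appl. 122 (2012), 664--675.

\bibitem[K00]{K00} N. V. Krylov, On the rate of convergence of
finite-difference approximations for Bellman's equations with variable
coefficients, Probab. Theory Related Fields 117 (2000), 1--16.

\bibitem[NS12]{NS12} M. Nutz and H. M. Soner, Superhedging and dynamic risk
measures under volatility uncertainty, SIAM J. Control Optim. 50 (2012);
arXiv:1011.2958.

\bibitem[Pa12]{Pa12} K. Paczka, Doob's optional sampling and maximal inequality
for $G$-martingales, arXiv:1205.6976.

\bibitem[P07]{P07} S. Peng, $G$-Brownian motion and dynamic risk measure under
volatility uncertainty, arXiv:0711.2834.

\bibitem[P10]{P10} S. Peng, Nonlinear expectations and stochastic calculus
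under uncertainty, arXiv:1002.4546.

\bibitem[PSZ14]{PSZ14} S. Peng, Y. Song and J. Zhang, A complete representation
theorem for $G$-martingales, Stochastics 86 (2014); arXiv:1201.2629.

\bibitem[RTY22]{RTY22} Z. Ren, N. Touzi and J. Yang, Nonlinear predictable
representation and $L^1$-solutions of backward SDEs and second-order backward
SDEs, Ann. Inst. H. Poincar\'e Probab. Statist. 58 (2022); arXiv:1808.05816.

\bibitem[R02]{R02} L. C. G. Rogers, Monte Carlo valuation of American options,
Math. Finance 12 (2002), 271--286.

\bibitem[STZ11]{STZ11} H. M. Soner, N. Touzi and J. Zhang, Martingale
representation theorem for the $G$-expectation, Stochastic Process. Appl. 121
(2011); arXiv:1001.3802.

\bibitem[S11]{S11} Y. Song, Some properties on $G$-evaluation and its
applications to $G$-martingale decomposition, Sci. China Math. 54 (2011);
arXiv:1001.2802.

\bibitem[S26]{S26} Y. Song, Predictability and uniqueness of finite-variation
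decompositions under $G$-expectation, arXiv:2612.08609.

\end{thebibliography}

\end{document}
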